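# Minimal heat conductivity of diatomic chains with correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper examines how far the ordering of two species of particles can suppress heat transport in a chain held between two thermostats. The ends are free or under constant pressure, and there is no noise in the bulk. First, the thermal resistance is proved to be at most an explicit linear combination of the total mass and the total compliance. The conductivity is therefore bounded away from zero, uniformly in the length $N$ and in the ordering, for Lennard-Jones and other interactions at every temperature. Second, masses are considered that repeat from one site to the next with probability $p$. In the harmonic limit, two-sided bounds on the mean conductivity are proved for all $N$ and $p$. The conductivity is of order $N$ at $p=0$ and $p=1$, and of order $\sqrt N$ at fixed intermediate $p$. Its minimum is of order $\sqrt{\ln N}$ and lies at $1-p$ of order $(\ln N)/N$. Finally, a graded correlation keeps the conductivity bounded, so the order of the universal bound is optimal.

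## I. Introduction

The microscopic origin of Fourier's law in one dimension has been studied since the work of Fermi, Pasta and Ulam (FPU) [1–3]. Fluctuating hydrodynamics predicts that the conductivity of a generic momentum-conserving chain grows as $N^{1/3}$ [4], although finite-size effects can hide this growth [5]. Much less has been proved for a Hamiltonian anharmonic chain with thermostats at its ends [6]. Under suitable hypotheses the stationary current is strictly positive [7], and quantitative relaxation estimates exist for weak anharmonicity [8]. The lower bounds on the conductivity in Ref. [9] require noise in the bulk. I know of no published bound that prevents a strongly anharmonic deterministic chain from being an insulator.

Mass disorder makes this question pressing, because it localizes the linear modes. For harmonic chains with independent masses, the mean current is of order $N^{-1/2}$ or $N^{-3/2}$, depending on the boundary conditions [10–12]. Savin, Zolotarevskiy and Gendelman [13] simulated rigid rods and Lennard-Jones (LJ) chains with two masses, in which neighbors have the same mass with probability $p$. They concluded that $p$ changes the value of the conductivity but not its convergence properties. For the cold LJ chain they found a minimum as a function of $p$, and attributed it to competition between localization and clustering. Ong and Zhang [14] observed numerically that correlations help high frequencies and hinder low ones. Perturbative calculations indicate that long-range correlations change the scaling exponent and may restore normal scaling [15].

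This paper gives rigorous answers to two questions: how small the conductivity can be, and where the minimum over $p$ lies. Section II proves a lower bound for every interaction and every arrangement of masses. Sections III and IV treat the harmonic limit uniformly in $N$ and $p$. Uniformity is essential here, because the minimum moves toward $p=1$ as the chain grows and is missed by asymptotics at fixed $p$.

Several tools are borrowed. Local products of momentum and stretch serve as test functions for noisy chains [9], and products of conserved charges bound diffusion in infinite systems [16]. I use the product of *total* momentum and *total* length, whose evolution involves only the thermostats. It is combined with forward and backward martingales as in Ref. [17], and with the Cauchy–Schwarz bound by entropy production as in Ref. [18]. The unitary representation in Section III goes back to Furstenberg [19].

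## II. Anharmonic chain with arbitrary mass distribution

Consider $N\ge2$ particles with masses $m_n$, velocities $v_n$ and separations $r_n$. A constant pressure $P$ acts on both ends, so that

$$
H=\sum_{n=1}^N\frac{m_nv_n^2}{2}+\sum_{n=1}^{N-1}[V(r_n)+Pr_n].
$$

The potential $V$ is smooth on an open interval, and $V(r)+Pr\to+\infty$ at both ends of that interval. The weight $e^{-[V(r)+Pr]/T}$ is assumed to have a finite second moment. Examples are the confining FPU potentials, and the LJ potential with any $P>0$.

The index $a=+$ refers to particle $1$, and $a=-$ to particle $N$. The equations of motion are $\dot r_n=v_{n+1}-v_n$ and

$$
m_n\,dv_n=[V'(r_n)-V'(r_{n-1})]dt+\delta_{n1}d\xi_++\delta_{nN}d\xi_-,
$$

$$
d\xi_a=-\gamma_av_a\,dt+\sqrt{2\gamma_aT_a}\,dw_a .
$$

Here $V'(r_0)=V'(r_N)=-P$, and $w_\pm$ are independent Brownian motions. Solutions are global, since the sublevel sets of $H$ are compact and the drift of $H$ is bounded above. We write $\partial_a$ for the derivative with respect to the momentum $m_av_a$.

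Let $\Pi$ and $\Lambda$ be the deviations of the total momentum $\sum m_nv_n$ and the total length $\sum r_n$ from their stationary means. Whatever the interaction,

$$
d\Pi=d\xi_++d\xi_-,\qquad d\Lambda=(v_--v_+)\,dt. \tag{1}
$$

In equilibrium at temperature $T$ we have $\langle\Pi^2\rangle=MT$ and $\langle\Lambda^2\rangle=\chi T$. Here $M$ is the total mass and $\chi$ is the isothermal compliance. Define

$$
R=M\left(\frac1{\gamma_+}+\frac1{\gamma_-}\right)+\chi(\gamma_++\gamma_-). \tag{2}
$$

The heat supplied by the left thermostat is the Stratonovich integral $Q_t=\int_0^tv_+\circ d\xi_+$. The Green–Kubo conductance of the open system [20] is the large-time limit of the equilibrium quantity

$$
G_t=\frac{\langle Q_t^2\rangle}{2T^2t}.
$$

We set $G=\liminf_{t\to\infty}G_t$ and $\kappa=NG$, so no mixing assumption is needed. Out of equilibrium, the stationary current is $J=\gamma_+(T_+/m_+-\langle v_+^2\rangle)$.

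**Theorem 1.**

*(a) In equilibrium, for $t\ge t_0=2\gamma_+M\chi/m_+$,*

$$
G_t\ge\frac1R\left(1-\sqrt{t_0/t}\right)^2 .
$$

*In particular, $G\ge1/R$.*

*(b) Let $T_+>T_-$. Every stationary state with a smooth density, finite mean energy and finite $\langle\Lambda^2\rangle$ satisfies*

$$
J\ge\frac{T_+T_-(T_+-T_-)}{\sum_a(T_a/\gamma_a)\langle X_a^2\rangle},\qquad X_\pm=\Pi\pm\gamma_\pm\Lambda. \tag{3}
$$

*Proof of (a).* The equilibrium process on $[0,t]$ is invariant in law under reversal of time together with reversal of all velocities. A star denotes a functional evaluated on the reversed path.

The increments of $\xi_a$ equal the change of momentum minus the impulse of the mechanical forces. They are therefore even under reversal. Hence $\int F\circ d\xi_a$ has the same parity as $F$ has in the velocities.

For $F$ linear in $\Pi$, $\Lambda$ and $v_a$, consider the Itô martingale

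$$
I_a[F]=\sqrt{2\gamma_aT}\int_0^tF\,dw_a=\int_0^tF\circ d\xi_a+\gamma_a\int_0^t(Fv_a-T\partial_aF)\,ds .
$$

The parities of the two terms on the right give

$$
\begin{aligned}
I_a[\Lambda]+I_a[\Lambda]^*&=2\int_0^t\Lambda\,d\xi_a,\\
I_a[\Pi]+I_a[\Pi]^*&=2\gamma_a\int_0^t(\Pi v_a-T)\,ds,\\
I_+[v_+]-I_+[v_+]^*&=2Q_t .
\end{aligned}
$$

Put

$$
Y=I_+[v_+],\qquad Z=I_+[\Pi/\gamma_+-\Lambda]-I_-[\Pi/\gamma_-+\Lambda].
$$

By (1), $Z+Z^*=-2\Delta$, where $\Delta=\Pi(t)\Lambda(t)-\Pi(0)\Lambda(0)$. Reversibility then yields

$$
\langle ZQ_t\rangle=\tfrac12\langle ZY\rangle-\tfrac12\langle Z^*Y\rangle=\langle ZY\rangle+\langle\Delta\,Y\rangle. \tag{4}
$$

In the Gibbs state, $\Lambda$ is independent of the velocities and $\langle\Pi v_+\rangle=T$. The Itô isometry gives

$$
\langle ZY\rangle=2T^2t,\qquad \langle Z^2\rangle=2T^2Rt,\qquad\langle Y^2\rangle=2\gamma_+T^2t/m_+ .
$$

Also $\langle\Delta^2\rangle\le4T^2M\chi$, so $|\langle\Delta\,Y\rangle|\le2T^2\sqrt{t_0t}$. Substituting (4) into $\langle Q_t^2\rangle\ge\langle ZQ_t\rangle^2/\langle Z^2\rangle$ proves (a). ∎

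*Proof of (b).* Let $\rho$ be the density and put $u_a=v_a+T_a\partial_a\ln\rho$. We first need the entropy inequality

$$
\sum_a\frac{\gamma_a}{T_a}\langle u_a^2\rangle\le J\left(\frac1{T_-}-\frac1{T_+}\right). \tag{5}
$$

The stationary equation is $\mathcal A\rho=\sum_a\gamma_a\partial_a(v_a\rho+T_a\partial_a\rho)$, where $\mathcal A$ is the Liouville operator. Define $b_k$ by $b_k(0)=b_k'(0)=0$, with $b_k''(s)=1/s$ on $(1/k,k)$ and $b_k''=0$ elsewhere. Put $h_k(s)=\int_0^su\,b_k''(u)\,du$, so that $h_k(s)\le s$.

Multiply the stationary equation by $b_k'(\rho)\zeta(H/E)$, where $\zeta$ is a smooth cutoff equal to one near zero, and integrate. The Liouville term vanishes because $\mathcal AH=0$. After integration by parts, the terms with derivatives of $\zeta$ are at most $C_k(1+\sum_a\langle v_a^2\rangle)/E$. Letting $E\to\infty$ gives

$$
\sum_a\gamma_aT_a\int b_k''(\rho)(\partial_a\rho)^2=\sum_a\frac{\gamma_a}{m_a}\int h_k(\rho)\le\sum_a\frac{\gamma_a}{m_a}.
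$$

As $k\to\infty$, this becomes $\sum_a\gamma_aT_a\langle(\partial_a\ln\rho)^2\rangle\le\sum_a\gamma_a/m_a$. Expanding $u_a^2$ now bounds the left side of (5) by $\sum_a(\gamma_a/T_a)(\langle v_a^2\rangle-T_a/m_a)$. By energy balance, this equals the right side of (5).

Next, stationarity of $\langle\Pi\Lambda\rangle$ and (1) give $\langle v_+X_+\rangle=\langle v_-X_-\rangle$. Integration by parts gives $\langle v_aX_a\rangle=T_a+\langle u_aX_a\rangle$. Therefore

$$
T_+-T_-=\langle u_-X_-\rangle-\langle u_+X_+\rangle .
$$

The Cauchy–Schwarz inequality and (5) give (3). ∎

If the variances in (3) approach their equilibrium values as $T_\pm\to T$, then $\liminf J/(T_+-T_-)\ge1/R$, in agreement with (a).

For equal frictions $\gamma$, Theorem 1 gives

$$
\kappa\ge\frac{1}{2\bar m/\gamma+2\gamma\chi_1},\qquad \bar m=\frac MN,\qquad\chi_1=\frac{\operatorname{Var}r_1}{T}. \tag{6}
$$

The ordering of the masses does not appear. For $\gamma=\sqrt{\bar m/\chi_1}$, the right side is one quarter of the isothermal sound velocity $(\bar m\chi_1)^{-1/2}$. Thus localization cannot turn the LJ chain into an insulator, at any temperature or for any arrangement.

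Part (a) uses only the balance laws, the Gibbs measure and reversibility. Elastic collisions respect all three. It therefore applies to rigid rods, with $\chi_1=T/P^2$, granted as usual that their dynamics is almost surely well defined.

The coefficients in (2) cannot be lowered in general. One particle attached to both thermostats has exactly $G=1/R$. Two particles of mass $\mu$ joined by a unit spring have $1/G=2\gamma+2\mu/\gamma$, which approaches $R$ as $\mu\to0$.

## III. Wave transmission in the chain with correlated masses

Now take $V(r)=r^2/2$ and $\gamma_\pm=\gamma$. As in Ref. [13], the masses equal $1$ or $m>1$ and form a stationary symmetric Markov chain. Neighbors are equal with probability $p$, and we write $\epsilon=1-p$. The average over masses is denoted by $\mathbb E$. Positive constants $c,C$ depend only on $m$ and $\gamma$.

The exact formula for the harmonic current [3,10] is $J=G(T_+-T_-)$, with

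$$
G=\frac1{2\pi}\int_0^\infty\mathcal T(\omega)\,d\omega,\qquad \mathcal T=4\gamma^2\omega^2|\mathcal G_{1N}|^2. \tag{7}
$$

Here $\mathcal G$ is the inverse of the tridiagonal matrix

$$
\Phi-\omega^2\operatorname{diag}(m_n)-i\gamma\omega\operatorname{diag}(1,0,\dots,0,1),
$$

and $\Phi$ is the force matrix. This $G$ also equals $\lim G_t$ [21].

Introduce the matrices

$$
S_\mu=\begin{pmatrix}1&0\\-\mu\omega&1\end{pmatrix},\qquad B=\begin{pmatrix}1&\omega\\0&1\end{pmatrix},\qquad A_\mu=BS_\mu,
$$

and the product $W_N=A_{m_N}\cdots A_{m_1}$. For displacements $x_n$, the matrix $A_{m_n}$ advances the vector $(x_n,(x_n-x_{n-1})/\omega)$ by one site.

Put $\mathcal M=B^{-1}W_N$. Propagating the left boundary vector $(1,-i\gamma)$ gives

$$
1/\mathcal G_{1N}=\omega[\mathcal M_{21}-\gamma^2\mathcal M_{12}-i\gamma(\mathcal M_{11}+\mathcal M_{22})].
$$

Since $\det\mathcal M=1$,

$$
\mathcal T=\frac4{2+\|D\mathcal MD^{-1}\|^2},\qquad D=\operatorname{diag}(\gamma^{1/2},\gamma^{-1/2}), \tag{8}
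$$

where the matrix norm is the Hilbert–Schmidt norm.

Frequencies $\omega\ge3$ are negligible. There the diagonal entries of $\mathcal G^{-1}$ have modulus at least $\omega^2-2$. By the three-term recursion, each leading minor exceeds the previous one in modulus by a factor of at least $\omega^2-3$. Hence, for every arrangement,

$$
\int_3^\infty\mathcal T\,d\omega\le C\,36^{-N}. \tag{9}
$$

For the remaining frequencies we express $\sqrt{\mathcal T}$ as a matrix element. A real matrix $g$ of determinant one acts unitarily on $L^2(\mathbb R^2)$ by $U(g)\phi=\phi\circ g^{-1}$. For the unit vector $\psi(y)=\pi^{-1/2}e^{-|y|^2/2}$, a Gaussian integral gives $(U(g)\psi,\psi)=2(2+\|g\|^2)^{-1/2}$. Thus

$$
\sqrt{\mathcal T}=(U(W_N)\psi',\psi''),
$$

with unit vectors $\psi',\psi''$ that do not depend on the masses.

Write $\mu'$ for the mass different from $\mu$. On pairs $\phi=(\phi_1,\phi_m)$, with $\|\phi\|^2=\|\phi_1\|^2+\|\phi_m\|^2$, define

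$$
(K\phi)_\mu=U(A_\mu)(p\,\phi_\mu+\epsilon\,\phi_{\mu'}).
$$

By the Markov property, the components of $K^N(\psi',\psi')$ are $\mathbb E[U(W_N)\psi'\mid m_N=\mu]$. Since $\mathcal T\le1$,

$$
\mathbb E\mathcal T\le\mathbb E\sqrt{\mathcal T}\le\|K^N\|. \tag{10}
$$

**Lemma 1.** *For $0<\omega\le3$, $0\le p\le1$ and all $N$,*

$$
\|K^N\|\le Ce^{-cN\Gamma},\qquad\Gamma=p\min(\epsilon,\omega^2/\epsilon).
$$

*Proof.* Put $\phi^{(j)}=K^j\phi$ and $d_j=\|\phi_1^{(j)}-\phi_m^{(j)}\|$. Expanding the squares gives

$$
\mathcal D:=\|\phi\|^2-\|K^n\phi\|^2=2p\epsilon\sum_{j<n}d_j^2. \tag{11}
$$

So $K$ is a contraction, and the cases $p=0,1$ are trivial. It suffices to find a block length $n$ with $n\Gamma\le C$ and $\|K^n\|\le e^{-cn\Gamma}$.

We use the following compactness principle. A unit vector $\phi$ defines a probability measure on the projective line: the law of the direction of a point with density $|\phi|^2$. The vector $U(g)\phi$ defines the image of this measure under $g$. Vectors close in norm define measures close in total variation, and every sequence of such measures has a weakly convergent subsequence.

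A nontrivial lower triangular shear drives all directions toward $e_2=(0,1)$. Its only invariant probability measure is therefore $\delta_{e_2}$. Note that $S:=A_1^{-1}A_m=S_{m-1}$ is such a shear.

*Case $p\ge1/2$.* Take $n=\lceil9/\omega\rceil\ge3$. We claim that

$$
\frac1n\sum_{j<n}\|U(A_1^j)\phi_1-U(A_m^j)\phi_m\|^2\ge c\|\phi\|^2, \tag{12}
$$

uniformly in $\omega$. Suppose not. Then the left side tends to zero along a sequence with $\|\phi\|^2=2$, and both components have norm tending to one. Pass to a subsequence on which $\omega$ converges and the associated measures converge to $\nu_1$ and $\nu_m$.

If the limiting frequency is positive, then $A_1^j\nu_1=A_m^j\nu_m$ for $j=0,1,2$. Hence $\nu_1=\nu_m$, and both $\nu_1$ and $A_1\nu_1$ are invariant under $S$. Both must equal $\delta_{e_2}$. This is impossible, since $A_1e_2=(\omega,1)$.

If the limiting frequency is zero, then $A_\mu^{\lfloor s/\omega\rfloor}\to e^{sL_\mu}$ uniformly for $0\le s\le9$, where $L_\mu=\left(\begin{smallmatrix}0&1\\-\mu&0\end{smallmatrix}\right)$. Therefore

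$$
\nu(s):=e^{sL_1}\nu_1=e^{sL_m}\nu_m
$$

for almost every $s\in[0,9]$, and by continuity for all such $s$. Differentiating against smooth test functions shows that $\nu(s)$ is invariant under the flow generated by $L_m-L_1$. This flow consists of shears, so $\nu(s)=\delta_{e_2}$ for every $s$. That is impossible, because $e^{sL_1}$ is a rotation. This proves (12).

The definition of $K$ and (11) give, for $j<n$,

$$
\|\phi_\mu^{(j)}-U(A_\mu^j)\phi_\mu\|\le\epsilon\sum_{h<j}d_h\le\sqrt{n\epsilon\mathcal D}.
$$

So the left side of (12) is at most $[2/(n\epsilon)+8n\epsilon]\mathcal D$. It follows that

$$
\mathcal D\ge c\min\{n\epsilon,1/(n\epsilon)\}\|\phi\|^2 .
$$

Since $9\le n\omega\le12$, this minimum is comparable to $n\Gamma$. It is also at most one, so $n$ is a suitable block length.

*Case $p\le1/2$.* Take $k=\lceil1/\omega\rceil$ and $l=\lceil\theta/\omega\rceil$, where $\theta$ is a small constant. Let $W$ be either alternating product of $l$ matrices $A_1,A_m$. Then $\|W\|\le C$ and $W_{12}\ge\theta/2$. Indeed, for $\omega\ge\theta$ there is one factor and $W_{12}=\omega$. For $\omega<\theta$ we have $W_{12}=l\omega+O(\theta^2)$.

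The matrices $S^k$ lie in a compact set of nontrivial shears. Consequently, for every $f\in L^2(\mathbb R^2)$,

$$
c\|f\|\le\|(U(S^k)-1)f\|+\|(U(S^k)-1)U(W)f\|. \tag{13}
$$

Otherwise, limits $\nu$ and $W\nu$ would both equal $\delta_{e_2}$, contradicting $W_{12}\ge\theta/2$.

The definition of $K$ gives two further estimates:

$$
\|(U(S)-1)\phi_\mu^{(j)}\|\le2d_j+d_{j+1},\qquad\|\phi_{\mu'}^{(j+1)}-U(A_{\mu'})\phi_\mu^{(j)}\|\le p\,d_j .
$$

Apply (13) to $f=\phi_\mu^{(j)}$, with $W$ beginning with the step $A_{\mu'}$. Iterating the second estimate compares $U(W)f$ with a component of $\phi^{(j+l)}$. We obtain

$$
c\|\phi_\mu^{(j)}\|\le k(2d_j+d_{j+1}+2d_{j+l}+d_{j+l+1})+2p\sum_{h=j}^{j+l-1}d_h .
$$

Take $n=2l+1$, square this inequality, and average over $0\le j<l$. By (11),

$$
\|K^n\phi\|^2\le C\left(\frac{k^2}l+p^2l\right)\frac{\mathcal D}p\le\frac{C\mathcal D}{p\omega}.
$$

Thus $\|K^n\|^2\le(1+cp\omega)^{-1}$. In this case $n\Gamma$ is comparable to $p\omega\le3/2$, which completes the proof. ∎

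The two branches of $\Gamma$ have a simple meaning. Waves shorter than a cluster are scattered by each interface separately, at a rate of order $\epsilon$. Longer waves feel the integrated mass correlation, which is proportional to $p/\epsilon$. The next lemma gives the complementary bound at low frequency.

**Lemma 2.** *There is $c_0>0$ such that, for $0<\omega\le c_0\epsilon$,*

$$
\mathbb E\|W_N\|^2\le C\exp(CNp\omega^2/\epsilon).
$$

*Proof.* For $y=(x,f)$, define the quadratic forms

$$
q_\mu(y)=\omega^{-1}\det[A_{\mu'}A_\mu y,\;y]=(1+m)x^2+2f^2-2\mu\omega xf+O(\omega^2)|y|^2 .
$$

Since $\det A_\mu=1$, they satisfy $q_{\mu'}(A_\mu y)=q_\mu(y)$.

Fix $y_1$ and let $y_{n+1}=A_{m_n}y_n$. Put $s_n=1$ for a heavy particle and $s_n=-1$ for a light one. The quantity $q_{m_n}(y_n)$ changes only when a mass is repeated. Conditionally on $m_1,\dots,m_n$, its mean increment is

$$
-2p(m-1)\omega\,s_nx_nf_n+O(p\omega^2)|y_n|^2 .
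$$

The conditional mean increment of $s_nx_nf_n$ is $-2\epsilon\,s_nx_nf_n+O(\omega)|y_n|^2$. The leading terms therefore cancel in

$$
F_n=\mathbb E\left[q_{m_n}(y_n)-\frac{(m-1)p\omega}{\epsilon}\,s_nx_nf_n\right].
$$

For small $c_0$, $F_n$ is comparable to $\mathbb E|y_n|^2$. Hence $F_{n+1}\le(1+Cp\omega^2/\epsilon)F_n$. Applying this to both coordinate vectors proves the lemma. ∎

## IV. Heat transport in the cold diatomic chain

The two lemmas control the mean conductivity $\kappa_N(p)=N\,\mathbb EG$ over the whole range of parameters.

**Theorem 2.** *For the harmonic chain, for all $N\ge2$ and $0\le p\le1$,*

$$
c\left[\sqrt{\frac{1-p}{1+pN}}+e^{-2(1-p)N}\right]\le\frac{\kappa_N(p)}N\le C\left[\sqrt{\frac{1-p}{1+pN}}+e^{-c(1-p)N}\right]. \tag{14}
$$

*For large $N$,*

$$
c\sqrt{\ln N}\le\min_p\kappa_N(p)\le C\sqrt{\ln N},
$$

*and every minimizer $p_*$ satisfies*

$$
\frac{\ln N}{4N}\le1-p_*\le\frac{C\ln N}N .
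$$

*Proof.* Equations (7), (9), (10) and Lemma 1 give

$$
\mathbb EG\le C\left[e^{-cNp\epsilon}+\min\{1,\sqrt{\epsilon/(pN)}\}+36^{-N}\right].
$$

For $p\ge1/2$ this is the upper bound in (14). For $p\le1/2$, each term is at most $C(1+pN)^{-1/2}$, which again gives that bound.

For the lower bound, first suppose $\epsilon N\ge1$. Then $\omega_*=\sqrt{\epsilon/(1+pN)}$ is at most $\epsilon$. Lemma 2, Eq. (8) and Jensen's inequality show that $\mathbb E\mathcal T\ge c$ for $\omega\le c_0\omega_*$. Hence $\mathbb EG\ge c\,\omega_*$.

Next suppose $\epsilon\le1/2$. The chain is homogeneous with probability $p^{N-1}\ge e^{-2\epsilon N}$. For a homogeneous chain of mass $\mu$, the form $\omega^{-1}\det[A_\mu y,y]$ is conserved, and it is uniformly positive definite at small $\omega$. Thus $W_N$ is bounded on a fixed frequency interval and $G\ge c$. This gives $\mathbb EG\ge ce^{-2\epsilon N}$.

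If $\epsilon N<1$, the second estimate dominates both terms of the lower bound. If $\epsilon>1/2$, the first estimate does. Otherwise both estimates apply. This proves (14).

It remains to minimize. For $p\le1/2$ we have $\kappa_N\ge c\sqrt N$. For $p\ge1/2$, put $z=N\epsilon$. Then

$$
c(\sqrt z+Ne^{-2z})\le\kappa_N\le C(\sqrt z+Ne^{-cz}).
$$

Choosing $z=c^{-1}\ln N$ gives $\kappa_N\le C\sqrt{\ln N}$. If $z<\frac14\ln N$, then $\kappa_N\ge c\sqrt N$. For larger $z$, the bound $\kappa_N\ge c\sqrt z$ gives both remaining assertions. ∎

Theorem 2 makes quantitative the competition described in Ref. [13]. Disordering the alternating chain reduces the conductivity from order $N$ to order $\sqrt{N/p}$ once $pN\gg1$. Clustering then reduces it further, to order $\sqrt{N(1-p)}$. It recovers only when the sample contains fewer than about $\ln N$ interfaces. Thus every fixed $0<p<1$ gives the exponent $1/2$, but the best choice of $p$ removes the power law altogether.

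Walls at the ends insert an additional shear on each side of $\mathcal M$ in (8). This changes only the unit vectors $\psi'$ and $\psi''$. The upper bound in (14) therefore also holds for fixed ends. The values at $p=0$ and $p=1$ remain of order $N$, because $W_N$ and the added shears are bounded on a fixed interval of small positive frequencies. So the dependence on $p$ is nonmonotonic for fixed ends as well.

The same bounds describe the cold LJ chain over a finite observation time. For $P>0$, the function $V(r)+Pr$ has a unique nondegenerate minimum, whose curvature we absorb into the units. Rescale the velocities and the deviations from this minimum by $\sqrt T$. As $T\to0$, the initial law converges to the harmonic one, and the coefficients of the equations converge locally uniformly. Hence $Q_t/T$ converges in law. Its fourth moment stays bounded, because the rescaled velocities are Gaussian at each time. So $G_t$ converges to its harmonic value.

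There are finitely many arrangements for each $N$. One can therefore choose $t$ large, and then $T$ small, so that the LJ quantity $N\,\mathbb EG_t$ obeys (14) for every $p$.

The minimum in Theorem 2 lies only a factor $\sqrt{\ln N}$ above the universal bound (6). This factor disappears if the correlation varies along the chain.

**Theorem 3.** *Let $m_1$ be equally likely to be $1$ or $m$. For $n\ge2$, let $m_n$ differ from $m_{n-1}$ independently with probability $\min(1/2,\beta2^{-k})$, where $2^k\le n<2^{k+1}$. For a sufficiently large constant $\beta=\beta(m)$, the harmonic chain satisfies*

$$
c\le N\,\mathbb EG\le C\qquad\text{for all }N\ge2 .
$$

*Proof.* The lower bound is (6). For the upper bound, (10) holds with $K^N$ replaced by the product of the corresponding contractions.

Consider a complete dyadic block with $\beta2^{-k}\le\min(\omega,1/2)$. On this block $2^k\Gamma\ge\beta/2$. By Lemma 1, its operator has norm at most $Ce^{-c\beta/2}$, which is below $1/4$ for large $\beta$.

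For $\omega\le3$ there are at least $\log_2(N\omega/6\beta)-2$ such blocks. Hence

$$
\mathbb E\mathcal T\le\min\{1,\,C(N\omega)^{-2}\}.
$$

Integrating and using (9) gives $\mathbb EG\le C/N$. ∎

## V. Concluding remarks

The first conclusion concerns the full nonlinear dynamics. With free ends or constant pressure, the thermal resistance is at most the additive quantity (2). No arrangement of two masses can make the conductivity tend to zero. Theorem 3 shows that no bound valid for all interactions and arrangements can give a higher order in $N$. The boundary condition matters: with fixed ends, the disordered harmonic chain does become an insulator [12].

The second conclusion concerns correlations. The nonmonotonic dependence on $p$ found numerically in Ref. [13] is a theorem in the harmonic limit. The orders of both the depth and the position of the minimum are determined. The minimum lies among long clusters, far from the alternating state.

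Some questions remain open. I have not proved that the conductivity of thermostatted rods diverges, or that it follows the law $1/(1-p)$ proposed in Ref. [13]. Nor is an upper bound obtained for the LJ chain as $N\to\infty$ at fixed temperature, since Section IV takes the low-temperature limit first. At a finite temperature difference, inequality (3) gives a current of order at least $1/N$ only if the stationary variances of momentum and length are $O(N)$.
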